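\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\TV{\mathrm{TV}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[The Osgood threshold for measure solutions]{The Osgood threshold for measure solutions of models in population dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{population dynamics, measure solutions, continuity equation, Osgood condition, transport distances}

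\begin{abstract}
We prove that transport equations with a nonlinear source, such as those describing structured populations, are well posed in the space of signed measures under a one-sided Osgood condition on the velocity. The velocity may be discontinuous, unbounded and dependent on the solution. We also show that the Osgood condition is optimal, even among fields whose characteristics are unique. For every non-Osgood modulus, and in every dimension, we construct a field with that modulus and with unique characteristics whose continuity equation has a nonzero integrable solution starting from zero. This answers a question of Bonicatto and Gusev. In the presence of a Lipschitz source, uniqueness can fail even for nonnegative solutions.
\end{abstract}

\maketitle

\section{Introduction}

Cohorts of identical individuals and concentration at optimal traits both produce Dirac masses, so the state of a structured population is naturally a measure. Many models for its evolution take the form
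\begin{equation}\label{eq:main}
\partial_t u+\nabla\cdot\big(F(t,x,u)\,u\big)=N(t,u),\qquad u(0)=u_0,
\end{equation}
where $u(t)$ is a measure on $\R^d$, the field $F$ describes growth or aging, and $N$ describes births, deaths and mutations. Ca\~nizo, Carrillo and Cuadrado \cite[Theorem 2.4]{CCC} proved that \eqref{eq:main} is well posed when $F=F(x)$ is bounded and Lipschitz, and $N$ is continuous, locally Lipschitz in $u$ for the bounded Lipschitz norm, and bounded on balls of the total variation norm. Related theories, also with Lipschitz coefficients, are found in \cite{CCGU,DGMS,HLM}. Piccoli, Rossi and Tournus \cite{PRT} treat signed measures with a Lipschitz velocity that depends on the solution.

The purpose of this paper is to determine how much regularity is really needed. Theorem \ref{thm:wp} gives existence, uniqueness and stability for signed data as soon as
\begin{equation}\label{eq:intro-os}
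\langle F(t,x,u)-F(t,y,u),x-y\rangle\le a(t)\,|x-y|\,\omega(|x-y|),
\qquad \int_0^1\frac{dr}{\omega(r)}=\infty,
\end{equation}
with $a$ locally integrable, and $F$ and $N$ have an Osgood modulus with respect to $u$. We allow linear growth in $x$. Continuity in $x$ is not required; for the existence part we only ask that characteristics exist.

Most of what is known below Lipschitz regularity concerns the case $N=0$. For a given field $F(t,x)$, uniqueness of signed solutions was proved by Bahouri and Chemin \cite{BC} for incompressible log-Lipschitz fields. Ambrosio and Bernard \cite{AB} proved it for bounded fields satisfying \eqref{eq:intro-os} with an absolute value on the left. Clop, Jylh\"a, Mateu and Orobitg \cite{CJMO} allow local two-sided Osgood moduli and slightly superlinear growth, two refinements that we do not pursue. Inversi and Stefani \cite{IS} consider nonnegative solutions of nonlocal systems without source under a two-sided Osgood condition. One-sided Lipschitz fields are studied in \cite{BJ,PR,LS}, mainly through duality solutions and Filippov flows. To our knowledge, uniqueness of signed distributional solutions under the one-sided condition \eqref{eq:intro-os} is new even for $N=0$. Our proof differentiates a transport cost between the positive and negative parts of a solution, an idea due to Seis \cite{Seis} and adapted to measures in \cite{CJMO}. We apply it to the bounded Lipschitz norm itself, so that it combines directly with the hypotheses on $N$, and we use the mutual singularity of the two parts in place of the continuity of $F$.

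One would like to go further and replace \eqref{eq:intro-os} by the mere uniqueness of characteristics. This is enough for nonnegative solutions when $N=0$ and $F$ is a given bounded field \cite[Chapter 8]{AGS}. Ambrosio and Bernard \cite{AB} asked whether it is enough for signed ones; see also \cite{Be}. Bonicatto and Gusev \cite{BG} gave counterexamples with discontinuous fields, proved that the answer is positive for continuous autonomous fields on the line, and asked what happens for general continuous fields. Theorem \ref{thm:sharp} settles this question. The answer is negative for time-dependent fields in every dimension and for autonomous fields in every dimension $d\ge2$, and the field can be given \emph{any} non-Osgood modulus. With a source satisfying the hypotheses of \cite{CCC}, uniqueness fails even for nonnegative solutions and autonomous fields on the line. Thus, among fields with unique characteristics, a modulus of continuity guarantees well-posedness if and only if it is Osgood.

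As in \cite{BG}, our signed solution can be pictured as carried by curves that zigzag in time, but the construction is different. Colombo and Kumar \cite{CK} recently obtained non-uniqueness for every non-Osgood modulus with divergence-free fields, and Colombo and Sorella \cite{CS} showed that the superposition principle for signed solutions fails for some continuous divergence-free fields. Those examples rest on non-unique trajectories. Our fields have unique trajectories through every point, but they are compressible.

Section \ref{sec:wp} contains the well-posedness theory, and Section \ref{sec:sharp} the counterexamples. In Section \ref{sec:models} we apply the theory to selection-mutation models with non-Lipschitz growth laws.

\section{Well-posedness theory}\label{sec:wp}

\subsection{The bounded Lipschitz norm}

Let $\M$ be the space of finite signed Borel measures on $\R^d$, and set
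\[
\|\mu\|:=\sup_{\psi\in\mathcal L}\int\psi\,d\mu,\qquad
\mathcal L:=\{\psi:\R^d\to\R \mid \|\psi\|_\infty\le1,\ \Lip(\psi)\le1\}.
\]
The supremum is attained, by the Arzel\`a--Ascoli theorem. By truncation and mollification, its value does not change if we restrict to $\psi\in\mathcal L\cap C_c^\infty$. Together with weak-$*$ compactness, this shows that the balls
\[
B_R:=\{\mu\in\M \mid \|\mu\|_{\TV}\le R\}
\]
are complete for $\|\cdot\|$. Continuity of curves of measures always refers to $\|\cdot\|$.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. Such a function is subadditive, and $\omega(r)/r$ is nonincreasing. It is \emph{Osgood} if $\int_0^1dr/\omega(r)=\infty$. We use Osgood's lemma in the following form. If $e\ge0$ is bounded and measurable, $a\geq 0$ is integrable, and $e(t)\le e_0+\int_0^ta\,\omega(e)\,ds$ for all $t$, then $\int_{e_0}^{e(t)}dr/\omega(r)\le\int_0^ta\,ds$. In particular $e\equiv0$ if $e_0=0$ and $\omega$ is Osgood.

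Fix an even, smooth probability density $\rho$ supported in the unit ball, and let $\rho_\eps:=\eps^{-d}\rho(\cdot/\eps)$. The next lemma is the only place where optimal transport is used.

\begin{lem}\label{lem:static}
Let $w\in B_R$, let $\omega$ be a modulus and let $\kappa\ge0$. Let $F$ be a Borel field, bounded on the support of $w$, such that
\[
\langle F(x)-F(y),x-y\rangle\le\kappa\,|x-y|\,\omega(|x-y|)\qquad(x,y\in\R^d).
\]
If $\psi_\eps\in\mathcal L$ attains the supremum defining $\|w*\rho_\eps\|$, then
\[
\limsup_{\eps\to0}\int F\cdot\nabla(\psi_\eps*\rho_\eps)\,dw\le\kappa R\,\omega(\|w\|/R).
\]
\end{lem}

\begin{proof}
Let $w=w^+-w^-$ be the Jordan decomposition, and write $w_\eps^\pm:=w^\pm*\rho_\eps$ and $\psi:=\psi_\eps$. Add to $\R^d$ a point $\diamond$ at distance $1$ from all others, and use the distance $\min\{|x-y|,2\}$ on $\R^d$. Then $\mathcal L$ is the set of $1$-Lipschitz functions vanishing at $\diamond$. By Kantorovich--Rubinstein duality \cite[Theorem 5.10]{V}, there is a transport plan from $w_\eps^++w^-(\R^d)\delta_\diamond$ to $w_\eps^-+w^+(\R^d)\delta_\diamond$ with cost $\|w*\rho_\eps\|$, concentrated on pairs $(x',y')$ for which $\psi(x')-\psi(y')$ equals the distance from $x'$ to $y'$.

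Let $\pi$ be the restriction of this plan to the pairs in $\R^d\times\R^d$ with $|x'-y'|<2$, and let $\pi_1,\pi_2$ be its marginals. We have $\psi=1$ almost everywhere for $w_\eps^+-\pi_1$, and $\psi=-1$ almost everywhere for $w^-_\eps-\pi_2$. All these measures are absolutely continuous, so Rademacher's theorem applies. It follows that $\nabla\psi=0$ almost everywhere for the last two measures, and that
\begin{equation}\label{eq:grad}
\nabla\psi(x')=\nabla\psi(y')=\frac{x'-y'}{|x'-y'|}\qquad\text{for $\pi$-a.e.\ $(x',y')$ with $x'\ne y'$.}
\end{equation}
Define probability kernels $p^\pm$ and a measure $\gamma$ in the variables $(x,y,x',y')$ by
\[
p^\pm(x',dx):=\frac{\rho_\eps(x'-x)\,w^\pm(dx)}{w_\eps^\pm(x')},\qquad
\gamma:=p^+(x',dx)\,p^-(y',dy)\,\pi(dx',dy').
\]
The marginals of $\gamma$ in $x$ and $y$ are bounded by $w^+$ and $w^-$, and $|x-x'|,|y-y'|\le\eps$ holds $\gamma$-a.e. Moreover,
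\begin{equation}\label{eq:lift}
\int F\cdot\nabla(\psi*\rho_\eps)\,dw=\int\big(F(x)\cdot\nabla\psi(x')-F(y)\cdot\nabla\psi(y')\big)\,d\gamma .
\end{equation}

Let $M$ bound $|F|$ on the support of $w$, and fix $\eta>0$. Since $w^+\perp w^-$, there are disjoint compact sets $K^\pm$ with $w^\pm(\R^d\setminus K^\pm)\le\eta$. Hence there is $\delta>0$, independent of $\eps$, with $\gamma(\{|x-y|<\delta\})\le2\eta$. If $|x-y|\ge\delta>2\eps$, then $x'\neq y'$ and the unit vector in \eqref{eq:grad} differs from $(x-y)/|x-y|$ by at most $4\eps/\delta$. So \eqref{eq:lift} is at most
\[
4M\eta+\frac{8MR\eps}{\delta}+\kappa\int\omega(|x-y|)\,d\gamma .
\]
The mass of $\gamma$ is at most $R$, and $\int|x-y|\,d\gamma\le\|w*\rho_\eps\|+2\eps R\le\|w\|+2\eps R$. By Jensen's inequality and the monotonicity of $m\mapsto m\,\omega(r/m)$, we get $\int\omega(|x-y|)\,d\gamma\le R\,\omega(\|w\|/R+2\eps)$. Let $\eps\to0$, and then $\eta\to0$.
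\end{proof}

\subsection{A linear estimate}

\begin{prop}\label{prop:linear}
Let $a,\kappa,g\in L^1(0,T)$ be nonnegative and let $\omega$ be a modulus. Let $F:[0,T]\times\R^d\to\R^d$ be Borel, with
\[
|F(t,x)|\le a(t)(1+|x|),\qquad
\langle F(t,x)-F(t,y),x-y\rangle\le\kappa(t)|x-y|\,\omega(|x-y|).
\]
Assume that $w\in C([0,T];B_R)$ satisfies
\begin{equation}\label{eq:approx}
\Big|\int\psi\,d\big(w(t)-w(s)\big)-\int_s^t\!\!\int F(r,\cdot)\cdot\nabla\psi\,dw(r)\,dr\Big|\le\int_s^tg(r)\,dr
\end{equation}
for all $s\le t$ and all $\psi\in\mathcal L\cap C_c^\infty$. Then
\begin{equation}\label{eq:linear}
\|w(t)\|\le\|w(0)\|+\int_0^t\Big(\kappa(s)R\,\omega\big(\|w(s)\|/R\big)+g(s)\Big)\,ds\qquad(0\le t\le T).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: Localization.} Take a smooth $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le2$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let $\chi_k:=\chi(\cdot/k)$. Testing \eqref{eq:approx} with $\chi_k\psi/(1+2/k)$, we see that $\chi_kw$ satisfies \eqref{eq:approx} for all smooth $\psi\in\mathcal L$, with $g$ replaced by
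\[
g_k(t):=(1+2/k)\,g(t)+6a(t)\,|w(t)|(\{|x|\ge k\}).
\]
As $k\to\infty$, we have $g_k\to g$ in $L^1$ and $\|\chi_kw(t)\|\to\|w(t)\|$ for every $t$. We may therefore assume that all $w(t)$ are supported in one closed ball $K$, and that \eqref{eq:approx} holds for all smooth $\psi\in\mathcal L$. On $K$ we have $|F(t,\cdot)|\le M(t)$ with $M\in L^1(0,T)$.

{\bf Step 2: Differentiation.} Let $\eps$ run through a sequence tending to $0$, and put
\[
D_\eps(t):=\|w(t)*\rho_\eps\|=\sup_{\psi\in\mathcal L}\int\psi*\rho_\eps\,dw(t).
\]
By \eqref{eq:approx}, $D_\eps$ is absolutely continuous with $|D_\eps'|\le RM+g$. Also $|D_\eps(t)-\|w(t)\||\le\eps R$.

Almost every $t$ is a point of differentiability of all the $D_\eps$, and a Lebesgue point of $g$, of $M$, and of $r\mapsto\int F(r,\cdot)\cdot\zeta\,dw(r)$ for all $\zeta$ in a countable dense subset of $C(K;\R^d)$. By density, it is then a Lebesgue point of this last function for every $\zeta\in C(K;\R^d)$. Fix such a $t$, and let $\psi_\eps$ be optimal for $D_\eps(t)$. For $h>0$,
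\[
D_\eps(t)-D_\eps(t-h)\le\int\psi_\eps*\rho_\eps\,d\big(w(t)-w(t-h)\big).
\]
Using \eqref{eq:approx}, dividing by $h$ and letting $h\to0$, we obtain
\[
D_\eps'(t)\le\int F(t,\cdot)\cdot\nabla(\psi_\eps*\rho_\eps)\,dw(t)+g(t).
\]
Lemma \ref{lem:static} now gives $\limsup_{\eps\to0}D'_\eps(t)\le\kappa(t)R\,\omega(\|w(t)\|/R)+g(t)$. Since $D'_\eps\le RM+g$, Fatou's lemma yields \eqref{eq:linear}.
\end{proof}

\subsection{An abstract result}

Let $F:[0,\infty)\times\R^d\times\M\to\R^d$ and $N:[0,\infty)\times\M\to\M$. We assume throughout that, for each $u$, the map $F(\cdot,\cdot,u)$ is Borel and $t\mapsto\int\psi\,dN(t,u)$ is Borel for all $\psi\in\mathcal L$. Our main hypotheses are that for each $R\ge1$ there are $a_R\in L^1_{\rm loc}([0,\infty))$ and an Osgood modulus $\omega_R$ such that, for all $t,x,y$ and all $u,v\in B_R$:
\begin{enumerate}
\item[(A1)] $|F(t,x,u)|\le a_R(t)(1+|x|)$ and $\|N(t,u)\|_{\TV}\le a_R(t)$.
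\item[(A2)] $\langle F(t,x,u)-F(t,y,u),x-y\rangle\le a_R(t)\,|x-y|\,\omega_R(|x-y|)$.
\item[(A3)] $\sup_x|F(t,x,u)-F(t,x,v)|+\|N(t,u)-N(t,v)\|\le a_R(t)\,\omega_R(\|u-v\|)$.
\end{enumerate}
For existence we also need characteristics:
\begin{enumerate}
\item[(A4)] For all $T,R$, all $v\in C([0,T];B_R)$ and all $(s,x)\in[0,T]\times\R^d$, the problem $X'=F(t,X,v(t))$, $X(s)=x$, has an absolutely continuous solution on $[s,T]$.
\end{enumerate}
By Carath\'eodory's theorem, (A4) is automatic when $F$ is continuous in $x$. The hypotheses of \cite[Theorem 2.4]{CCC} imply (A1)--(A4) with $\omega_R(r)=r$. Note also that $F(t,x,v(t))$ and $N(t,v(t))$ are Borel for $v\in C([0,T];B_R)$, by (A3) and approximation of $v$ by step functions.

\begin{dfn}\label{dfn:sol}
A \emph{solution} of \eqref{eq:main} on $[0,T)$ is a continuous curve $u:[0,T)\to\M$, bounded in total variation on compact subintervals, such that
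\[
\int\psi\,du(t)=\int\psi\,du_0+\int_0^t\Big(\int F(s,\cdot,u(s))\cdot\nabla\psi\,du(s)+\int\psi\,dN(s,u(s))\Big)ds
\]
for all $t<T$ and $\psi\in C_c^\infty(\R^d)$.
\end{dfn}

This is the distributional formulation, in the class where the fixed point argument of \cite{CCC} takes place. Here $F$ is an everywhere defined function, and its values on Lebesgue null sets matter.

\begin{thm}[Well-posedness]\label{thm:wp}
Assume {\rm(A1)--(A3)}.
\begin{enumerate}
\item Each $u_0\in\M$ admits at most one solution on any interval. If $u,v$ are solutions with values in $B_R$ on $[0,T]$ and $u_0\ne v_0$, then
\begin{equation}\label{eq:stab}
\int_{\|u_0-v_0\|}^{\|u(t)-v(t)\|}\frac{dr}{\omega_R(r)}\le3R\int_0^ta_R(s)\,ds\qquad(0\le t\le T).
\end{equation}
\item Suppose in addition that $F$ does not depend on $u$, that $\langle F(t,x)-F(t,y),x-y\rangle\le L_F|x-y|^2$ with $L_F\ge0$, and that $N(t,\cdot)$ is $L_N$-Lipschitz on $B_R$ for $t\le T$. Then
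\[
\|u(t)-v(t)\|\le e^{(L_F+L_N)t}\|u_0-v_0\|\qquad(0\le t\le T).
\]
\item If {\rm(A4)} holds, each $u_0\in\M$ admits a solution on a maximal interval $[0,T^*)$ with $T^*>0$. Either $T^*=\infty$ or $\|u(t)\|_{\TV}\to\infty$ as $t\to T^*$.
\end{enumerate}
\end{thm}

\begin{proof}
Once $R\geq1$ is fixed, we write $a$ and $\omega$ for $a_R$ and $\omega_R$.

{\bf Step 1: Stability.} Let $u,v,\bar u,\bar v\in C([0,T];B_R)$. Suppose that $u$ solves the linear equation with velocity $F(t,x,\bar u(t))$ and source $N(t,\bar u(t))$, and that $v$ solves the corresponding equation for $\bar v$. The difference $w:=u-v$ takes values in $B_{2R}$. It satisfies \eqref{eq:approx} for the field $F(t,x,\bar u(t))$ with $g=Ra\,\omega(\|\bar u-\bar v\|)$, because for smooth $\psi\in\mathcal L$, by (A3),
\[
\Big|\int\big(F(t,\cdot,\bar u)-F(t,\cdot,\bar v)\big)\cdot\nabla\psi\,dv\Big|+\|N(t,\bar u)-N(t,\bar v)\|\le Ra\,\omega(\|\bar u-\bar v\|).
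\]
Proposition \ref{prop:linear} gives
\begin{equation}\label{eq:two}
\|u(t)-v(t)\|\le\|u(0)-v(0)\|+R\int_0^ta\,\Big(2\omega(\|u-v\|)+\omega(\|\bar u-\bar v\|)\Big)ds .
\end{equation}
Taking $\bar u=u$ and $\bar v=v$, Osgood's lemma proves (i). For (ii), apply Proposition \ref{prop:linear} with $\omega(r)=r$, $\kappa=L_F$ and $g=L_N\|u-v\|$, and then Gronwall's lemma.

{\bf Step 2: The linear problem.} Assume (A4). Let $R:=\|u_0\|_{\TV}+1$, and choose $T>0$ with $\int_0^Ta\le1$. Given $v\in C([0,T];B_R)$, any two solutions of the equation in (A4) satisfy $|X-Y|'\le a\,\omega(|X-Y|)$ almost everywhere. Together with (A1), this shows that the solution $X_{t,s}(x)$ is unique for $t\ge s$ and continuous in $(t,s,x)$. Define
\[
\Gamma v(t):=X_{t,0}\#u_0+\int_0^tX_{t,s}\#N(s,v(s))\,ds,
\]
where $\#$ is the push-forward. Then $\|\Gamma v(t)\|_{\TV}\le R$, and $\Gamma v$ is continuous by dominated convergence. For $\psi\in C_c^\infty$ we have
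\[
\psi(X_{t,s}(x))=\psi(x)+\int_s^tF\big(r,X_{r,s}(x),v(r)\big)\cdot\nabla\psi(X_{r,s}(x))\,dr .
\]
By Fubini's theorem, $\Gamma v$ therefore solves the linear equation with velocity $F(t,x,v(t))$, source $N(t,v(t))$ and initial datum $u_0$.

{\bf Step 3: Iteration.} Set $u^0(t):=u_0$, $u^{n+1}:=\Gamma u^n$ and
\[
e_n(t):=\sup_{j,k\ge n}\ \sup_{s\le t}\|u^j(s)-u^k(s)\|.
\]
The $e_n$ are bounded and decrease to some function $e$. By \eqref{eq:two}, $e_{n+1}(t)\le3R\int_0^ta\,\omega(e_n)$. Hence $e(t)\le3R\int_0^ta\,\omega(e)$, and $e\equiv0$. So $u^n$ converges in $C([0,T];B_R)$ to some $u$. Applying \eqref{eq:two} to $\Gamma u$ and $u^{n+1}$, and letting $n\to\infty$, we find
\[
\|\Gamma u(t)-u(t)\|\le2R\int_0^ta\,\omega(\|\Gamma u-u\|)\,ds .
\]
Thus $\Gamma u=u$, and $u$ is a solution.

By (i), local solutions glue to a maximal one. The existence time above is bounded below when the initial time and the total variation of the datum are bounded. This gives the alternative in (iii).
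\end{proof}

\begin{rem}
Requiring concavity in (A2) loses nothing. Suppose that the inequality holds for $|x-y|<1$ with a continuous nondecreasing Osgood function $\varrho$, $\varrho(0)=0$. Subdividing the segment $[x,y]$ shows that it holds for all $x,y$ with $\omega_0(r):=\inf_{0<s<1}(1+r/s)\varrho(s)$. This function is concave and at most $2\varrho$ on $(0,1)$, so $r+\omega_0(r)$ is an Osgood modulus. In particular Theorem \ref{thm:wp}(i) contains the uniqueness statement of \cite{AB}.
\end{rem}

\begin{lem}[Positivity]\label{lem:pos}
Assume {\rm(A1)--(A4)}. Suppose that for each $R$ there is $\lambda\ge0$ such that $N(t,u)+\lambda u\ge0$ for all $t$ and all nonnegative $u\in B_R$. Then solutions with $u_0\ge0$ are nonnegative.
\end{lem}

\begin{proof}
In Step 2, replace $\Gamma$ by
\[
\Gamma_\lambda v(t):=e^{-\lambda t}X_{t,0}\#u_0+\int_0^te^{-\lambda(t-s)}X_{t,s}\#\big(N(s,v(s))+\lambda v(s)\big)\,ds .
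\]
If $T\le1$ and $\int_0^Ta\le e^{-\lambda}$, this map preserves the nonnegative curves in $C([0,T];B_R)$. The curve $\Gamma_\lambda v$ solves the linear equation with source $N(t,v)+\lambda(v-\Gamma_\lambda v)$. Since $r\le C\omega(r)$ on $[0,2R]$, estimate \eqref{eq:two} holds with a larger $a$, and Step 3 produces a nonnegative local solution. Uniqueness and continuation finish the proof.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:sharp}

It is easy to see that the hypotheses on $N$ are needed. Take $d=1$, $F=0$ and $u_0=0$. If $\omega$ is not Osgood, the source $N(u)=\omega(|u(\R)|)\delta_0$ admits more than one solution. If $\phi_k$ is the tent function of height $1$ on $[2^{-k},2^{1-k}]$, the source $N(t)=\sum_{k\geq1}4^k\phi_k(t)(\delta_{k+16^{-k}}-\delta_k)$ is continuous but violates (A1), and it admits no solution in $\M$.

For $F$, the substantial question is whether (A2) is needed once characteristics are known to be unique. We say that a bounded continuous field $F(t,x)$ has \emph{unique characteristics} if, for every $(t_0,x_0)$, the problem $X'=F(t,X)$, $X(t_0)=x_0$, has exactly one solution, both forward and backward in time. Such a field generates a flow of homeomorphisms.

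\begin{thm}[Optimality]\label{thm:sharp}
Let $\omega$ be a modulus that is not Osgood. Each of the following occurs for some bounded field $F$ that has modulus of continuity $\omega$ in all its variables and has unique characteristics.
\begin{enumerate}
\item For any $d\ge1$, with $F=F(t,x)$, $N=0$ and $u_0=0$, equation \eqref{eq:main} has a nonzero solution such that $u(t)\in L^1(\R^d)$ for all $t$ and $\sup_t\|u(t)\|_{L^1}<\infty$.
\item For any $d\ge2$, the same happens with $F=F(x)$.
\item For any $d\ge1$, with $F=F(x)$ and $u_0=0$, equation \eqref{eq:main} has two different nonnegative solutions, for a source satisfying
\[
N(u)\ge0,\qquad\|N(u)\|_{\TV}=2,\qquad\|N(u)-N(v)\|\le2\|u-v\|.
\]
\end{enumerate}
\end{thm}

The restriction $d\ge2$ in (ii) is necessary, by the result of \cite{BG} recalled in the introduction. It suffices to construct fields with modulus $6\omega$, since we may apply the construction to $\omega/6$. For $\delta>0$ we write
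\[
G(\ell):=\int_0^\ell\frac{dr}{\omega(r)},\qquad\omega^\delta(r):=\min\Big\{\omega(r),\frac{\omega(\delta)}{\delta}\,r\Big\}.
\]
Then $G(\ell)\to0$ as $\ell\to0$, and $\omega^\delta$ is a Lipschitz modulus that coincides with $\omega$ on $[\delta,\infty)$.

\subsection{Signed solutions without source}

The failure of the Osgood condition is used through the following observation: a short interval can be compressed as much as we like, in a time that does not depend on the amount of compression.

\begin{lem}\label{lem:pinch}
Let $V\subset\R$ be an open interval of length at most $\ell$, let $K\subset V$ be a compact interval, and let $\eta>0$. There is a Lipschitz function $g$ vanishing outside $V$, with $|g|\le\omega(\ell)$ and with modulus $2\omega$, whose flow $Y_t$ satisfies $|Y_t(K)|<\eta$ for all $t\ge2G(\ell)$.
\end{lem}

\begin{proof}
Let $c$ be the midpoint of $V$ and $Z:=\{c\}\cup(\R\setminus V)$. Take a positive $\delta$ smaller than $\eta/2$, $|V|/4$ and $\dist(K,\R\setminus V)$, and set
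\[
g(y):=\sign(c-y)\,\omega^\delta(\dist(y,Z)).
\]
The bounds follow from the subadditivity of $\omega^\delta$. Every point of $K$ reaches $[c-\delta,c+\delta]$ within time $2\int_\delta^{|V|/4}dr/\omega(r)\le2G(\ell)$, and it stays there.
\end{proof}

Here is the idea of the construction. Let $h$ be a hat function. Creating the density $h'$ at some instant violates the equation, but the error is small if the flow has just compressed the support of $h$. We split $h$ into narrower hats of smaller height, create these one after another under stronger compressions, and iterate. In the limit the error disappears. The decay of the heights keeps the total variation bounded, and the order in which the hats are created prevents characteristics from branching.

\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}(i)} and {\rm(ii)}]
We first work on the line, with time variable $s$ and space variable $y$. Let $\lambda_n:=100^{-n}$. Choose $\ell_n>0$ with $\ell_n\le\lambda_n$ and $4G(\ell_n)\le\lambda_n$, and let $\eps_n:=8^{-n}\ell_1/4$.

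{\bf Step 1: A tree of hat functions.} We use a rooted tree in which each node has $30$ children. We write $|\sigma|$ for the generation of a node $\sigma$ and $\emptyset$ for the root. With $\Lambda(\xi):=(1-|\xi|)_+$, we attach to a node of generation $n$ the objects
\[
h_\sigma(\xi):=c_\sigma\Lambda\Big(\frac{\xi-\xi_\sigma}{\eps_n}\Big),\quad
C_\sigma:=[\xi_\sigma-\eps_n,\xi_\sigma+\eps_n],\quad
A_\sigma:=\Big(\xi_\sigma-\frac{4\eps_n}3,\xi_\sigma+\frac{4\eps_n}3\Big).
\]
The numbers $c_\sigma,\xi_\sigma$ are defined recursively, starting from $c_\emptyset=1$ and $\xi_\emptyset=0$. The children $\tau$ of $\sigma$ are indexed by the pairs $(i,j)$ with $i\in\{1,2\}$ and $j\in\{-7,\dots,7\}$, and
\[
\xi_\tau:=\xi_\sigma+j\eps_{n+1},\qquad c_\tau:=\tfrac12\big(1-\tfrac{|j|}8\big)c_\sigma .
\]
Then $C_\tau\subset C_\sigma$ and $c_\sigma\le2^{-n}$. Since $\Lambda(\xi)=\sum_{|j|\le7}(1-|j|/8)\Lambda(8\xi-j)$ and $\|h_\sigma'\|_{L^1}=2c_\sigma$, summing over the children of $\sigma$ gives
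\begin{equation}\label{eq:split}
\sum_\tau h_\tau=h_\sigma,\qquad\sum_\tau\|h_\tau'\|_{L^1}=16c_\sigma\le16\cdot2^{-n}.
\end{equation}
Divide the children into six \emph{groups} according to $(i,\,j\bmod3)$. Within a group, the closed intervals $\overline{A_\tau}$ are pairwise disjoint. Order the children so that the members of each group are consecutive.

Each node also has a closed time interval $J_\sigma$, with length $\lambda_n$ and midpoint $s_\sigma$. We take $J_\emptyset:=[0,1]$. Given $J_\sigma$, we cut it into $30$ equal slots, and the midpoints of these slots, in order, are the times $s_\tau$ of its children. Let $E_n:=\bigcup_{|\sigma|=n}J_\sigma$. For $|\sigma|=n\ge1$ put
\[
\alpha_\sigma(s):=\alpha\Big(\frac{s-s_\sigma}{\lambda_n}\Big),\qquad\alpha(r):=\Lambda(2r+2)-\Lambda(2r-2).
\]
Thus $\alpha_\sigma$ has a positive bump of integral $\lambda_n/2$ just before $J_\sigma$, vanishes on $J_\sigma$, and has the opposite bump just after it. Since $3/100<1/30$, it is supported in the interior of the slot of $\sigma$. Hence the sets $\{\alpha_\sigma\ne0\}$ are pairwise disjoint.

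{\bf Step 2: The field.} We construct increasing bi-Lipschitz homeomorphisms $\Phi_\sigma$ of $\R$ and open intervals $V_\sigma$ such that, for $|\sigma|=n$,
\begin{equation}\label{eq:ind}
\Phi_\sigma(C_\sigma)\subset V_\sigma\subset\Phi_\sigma(A_\sigma),\qquad|\Phi_\sigma(C_\sigma)|<\ell_{n+1}.
\end{equation}
Start with $\Phi_\emptyset:=\mathrm{id}$ and $V_\emptyset:=A_\emptyset$. If \eqref{eq:ind} holds and $\tau$ is a child of $\sigma$, we can choose an open interval $V_\tau$ with
\[
\Phi_\sigma(C_\tau)\subset V_\tau\subset V_\sigma\cap\Phi_\sigma(A_\tau),\qquad|V_\tau|\le\ell_{n+1}.
\]
Apply Lemma \ref{lem:pinch} with $V=V_\tau$, $K=\Phi_\sigma(C_\tau)$, $\ell=\ell_{n+1}$ and $\eta=\ell_{n+2}$. It gives a function $g_\tau$ with flow $Y^\tau$, and we set $\Phi_\tau:=Y^\tau_{\lambda_{n+1}/2}\circ\Phi_\sigma$. This flow preserves every set containing $V_\tau$, and $\lambda_{n+1}/2\ge2G(\ell_{n+1})$. So \eqref{eq:ind} holds for $\tau$.

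Define
\[
b_n(s,y):=\sum_{1\le|\sigma|\le n}\alpha_\sigma(s)g_\sigma(y),\qquad b:=\lim_{n\to\infty}b_n .
\]
Each $b_n$ is Lipschitz. At each time at most one term is nonzero, and $|g_\sigma|\le\omega(\lambda_n)$ for $|\sigma|=n$. So the convergence is uniform, and $b$ has modulus $2\omega$ in $y$. By concavity of $\omega$,
\[
|\alpha_\sigma(s)-\alpha_\sigma(s')|\,|g_\sigma(y)|\le2\min\Big\{1,\frac{|s-s'|}{\lambda_n}\Big\}\,\omega(\lambda_n)\le2\omega(|s-s'|).
\]
At most two terms contribute to $b(s,y)-b(s',y)$. Hence $b$ is compactly supported and has modulus $6\omega$ on $\R^2$.

{\bf Step 3: The flow.} Let $X^n_s$ be the flow of $b_n$, with $X_0^n=\mathrm{id}$. We claim that $X^n_s=\Phi_\sigma$ for $s\in J_\sigma$, $|\sigma|=n$, and that $X_s^{n+1}=X_s^n$ for $s\notin E_n$. Indeed, $b_{n+1}=b_n$ outside $E_n$, and $b_n=0$ on $J_\sigma$. By induction, on the slot of a child $\tau$ of $\sigma$ we have
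\[
X^{n+1}_s=Y^\tau_{\theta(s)}\circ\Phi_\sigma,\qquad\theta(s):=\int_{-\infty}^s\alpha_\tau .
\]
The function $\theta$ equals $\lambda_{n+1}/2$ on $J_\tau$ and vanishes at both ends of the slot, which proves the claim.

The same formula gives $|X^{n+1}_s-X^n_s|\le\ell_{n+1}$. So $X^n$ converges uniformly to a continuous map $X$, each $X_s$ is nondecreasing, and each curve $s\mapsto X_s(\xi)$ solves $y'=b(s,y)$. As the intervals $V_\sigma$ are nested along branches, we have:
\begin{enumerate}
\item[(a)] If $s\notin E_n$, then $b(s,\cdot)=b_n(s,\cdot)$ and $X_s=X^n_s$.
\item[(b)] If $s\in J_\sigma$, then $b(s,\cdot)=0$ outside $\Phi_\sigma(A_\sigma)$, and $X_s=\Phi_\sigma$ outside $A_\sigma$.
\end{enumerate}
Every $X_s$ is strictly increasing. This follows from (a) if $s\notin\bigcap_nE_n$. Otherwise it follows from (b), since $s$ then lies in intervals $J_\sigma$ for which $|A_\sigma|$ is arbitrarily small. As $X_s$ is the identity outside $A_\emptyset$, it is a homeomorphism of $\R$.

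{\bf Step 4: Characteristics are unique.} Let $y$ be any solution of $y'=b(s,y)$. By Peano's theorem we may assume that it is defined on $\R$. We must show that the continuous function $\xi(s):=X_s^{-1}(y(s))$ is constant. By (a) and uniqueness for the Lipschitz field $b_n$, it is locally constant outside $E_n$, for every $n$.

Call a node $\sigma$ \emph{active} if $\xi$ is not constant on $J_\sigma$. If $\xi(s)\notin\overline{A_\sigma}$ for some $s\in J_\sigma$, then by (b) the point $y(s)$ lies in an open set on which $b$ vanishes throughout $J_\sigma$. In that case $y$ and $\xi$ are constant on $J_\sigma$. Therefore
\begin{equation}\label{eq:active}
\xi(J_\sigma)\subset\overline{A_\sigma}\qquad\text{for every active }\sigma .
\end{equation}
Each group of children of a node contains at most one active member. Otherwise, take two active members $\tau,\tau'$ with no active one between them. Then $\xi$ is constant on the time interval between $J_\tau$ and $J_{\tau'}$. By \eqref{eq:active} its value lies in $\overline{A_\tau}\cap\overline{A_{\tau'}}$, which is empty.

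Let $\Delta_n$ be the largest oscillation of $\xi$ on an interval $J_\sigma$ with $|\sigma|=n$. Each node has at most six active children, so $\Delta_n\le6\Delta_{n+1}$. By \eqref{eq:active}, $\Delta_n\le3\eps_n$. Hence
\[
\Delta_0\le3\cdot6^n\eps_n=3\eps_0\,(3/4)^n\longrightarrow0,
\]
and $\xi$ is constant.

{\bf Step 5: A nonzero solution.} Define
\[
m_s^n:=\sum_{|\sigma|=n,\ s_\sigma<s}h_\sigma'\ \in L^1(\R).
\]
By \eqref{eq:split}, $m_s^{n+1}=m_s^n$ if $s\notin E_n$. If $s\in J_\sigma$ with $|\sigma|=n$, the difference is, up to sign, a sum of $h'_\tau$ over some of the children of $\sigma$. So $\|m_s^{n+1}-m_s^n\|_{L^1}\le16\cdot2^{-n}$ for all $s$. Thus $m_s^n$ converges in $L^1$, uniformly in $s$, to some $m_s$ with $\|m_s\|_{L^1}\le34$. Put
\[
\mu^n_s:=X_s^n\#m_s^n,\qquad\mu_s:=X_s\#m_s .
\]
Then $\mu_s=0$ for $s\le0$, and $\mu_s=h'_\emptyset\ne0$ for $s\ge1$.

Let $\psi\in C_c^\infty(\R)$. Since $X^n_{s_\sigma}=\Phi_\sigma$ for $|\sigma|=n$, the chain rule gives
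\[
\int\psi\,d\mu_s^n=\int_0^s\!\!\int b_n(r,\cdot)\,\psi'\,d\mu_r^n\,dr+\sum_{|\sigma|=n,\ s_\sigma<s}\int\psi(\Phi_\sigma(\xi))\,h_\sigma'(\xi)\,d\xi .
\]
Each $h'_\sigma$ has zero mean, has $L^1$ norm at most $2$, and is supported in $C_\sigma$. By \eqref{eq:ind}, the last sum is at most $2\cdot30^n\ell_{n+1}\Lip(\psi)$ in absolute value, which tends to $0$. As $b_n\to b$ and $X^n\to X$ uniformly, we conclude that
\[
\int\psi\,d\mu_s=\int_0^s\!\!\int b(r,\cdot)\,\psi'\,d\mu_r\,dr\qquad(s\in\R).
\]
In particular $s\mapsto\mu_s$ is Lipschitz for $\|\cdot\|$, and $\mu$ is a solution in the sense of Definition \ref{dfn:sol}.

Finally, each $\mu_s$ is absolutely continuous. If $s\notin E_n$ for some $n$, this holds because $X_s$ is bi-Lipschitz. Otherwise, by (b), $\mu_s$ is the limit in total variation of the absolutely continuous measures $\Phi_\sigma\#(1_{\R\setminus A_\sigma}m_s)$, where $s\in J_\sigma$ and $|\sigma|\to\infty$.

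{\bf Step 6: Conclusion.} Let $\zeta$ denote a smooth, compactly supported probability density in the remaining variables, if there are any. For (i), take
\[
F(t,x):=(b(t,x_1),0,\dots,0),\qquad u(t,x):=\mu_t(x_1)\,\zeta(x_2,\dots,x_d).
\]
For (ii), take a nonzero $\vartheta\in C_c^\infty((0,1))$ and
\[
F(x):=(1,b(x_1,x_2),0,\dots,0),\qquad u(t,x):=\vartheta(t-x_1)\,\mu_{x_1}(x_2)\,\zeta(x_3,\dots,x_d).
\]
This field has unique characteristics by Step 4. The curve $t\mapsto u(t)$ is smooth and bounded in $L^1(\R^d)$. It solves the equation, because $\partial_s\mu+\partial_y(b\mu)=0$ on $\R^2$ and $(\partial_t+\partial_{x_1})\vartheta(t-x_1)=0$. Lastly, $u(0)=0$ since $\mu_{x_1}=0$ for $x_1\le0$, while $u(t)\neq0$ for $t\ge2$.
\end{proof}

\subsection{Nonnegative solutions with a Lipschitz source}

In the next example, equilibria accumulating at the origin make the characteristics unique, but the source lets mass jump over them.

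\begin{proof}[Proof of Theorem {\rm\ref{thm:sharp}(iii)}]
It is enough to treat $d=1$, since for $d>1$ the example can be placed on the first axis, with the field $(F(x_1),0,\dots,0)$. Choose $z_k\in(0,1]$, $k\ge0$, such that
\[
G(z_k)\le2^{-k-2},\qquad z_{k+1}\le2^{-k-4}z_k .
\]
Define
\[
F\big((-1)^kr\big):=(-1)^k\,\omega^{z_{k+2}}\big(\dist(r,\{z_k,z_{k+2}\})\big)\qquad(z_{k+2}\le r\le z_k,\ k\geq0),
\]
and $F:=0$ elsewhere. Then $F$ is bounded, has modulus $2\omega$, and is locally Lipschitz away from $0$. The equilibria $(-1)^kz_k$ cannot be crossed, and they accumulate at $0$ from both sides. So characteristics are unique.

Let $Y_t$ be the flow of $F$. For $t,p\ge0$, the quantities $|Y_t(\pm p)|$ are nondecreasing in both $t$ and $p$. The time needed to go from $(-1)^k2z_{k+2}$ to $(-1)^kz_k/2$ is at most $G(z_k)$, so
\begin{equation}\label{eq:escape}
|Y_t((-1)^kp)|\ge z_k/2\qquad\text{if }p\ge2z_{k+2}\text{ and }t\ge2^{-k-2}.
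\end{equation}
Let $\varphi(x):=\min\{|x|,1\}$, which belongs to $\mathcal L$, and set
\[
Q(u):=\int\varphi\,du,\qquad N(u):=\delta_{Q(u)}+\delta_{-Q(u)}.
\]
This source has the stated properties, and $u(t)=2t\delta_0$ is a solution with $u_0=0$.

To find another one, consider the operator
\[
\mathcal Tp(t):=\int_0^t\Big(\varphi\big(Y_{t-s}(p(s))\big)+\varphi\big(Y_{t-s}(-p(s))\big)\Big)ds,
\]
which is monotone on nonnegative functions. Let $\mathcal P$ be the set of Borel functions $p$ such that $0\le p(t)\le2t$ for all $t$, and $p(t)\ge2z_{k+1}$ whenever $k\geq 0$ and $t\ge2^{-k}$. If $p\in\mathcal P$ and $t\ge2^{-k}$, we may apply \eqref{eq:escape} for every $s\in[2^{-k-1},3\cdot2^{-k-2}]$. This gives $\mathcal Tp(t)\ge2^{-k-3}z_k\ge2z_{k+1}$, so $\mathcal T$ maps $\mathcal P$ into itself. The iterates of the largest element $t\mapsto2t$ of $\mathcal P$ decrease, and by dominated convergence their limit is a fixed point $p\in\mathcal P$. The nonnegative curve
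\[
u(t):=\int_0^t\big(\delta_{Y_{t-s}(p(s))}+\delta_{Y_{t-s}(-p(s))}\big)\,ds
\]
solves the linear equation with source $\delta_{p(t)}+\delta_{-p(t)}$, and $Q(u(t))=\mathcal Tp(t)=p(t)$. Hence it solves \eqref{eq:main}. Since $p(t)>0$ for $t>0$, it differs from $2t\delta_0$ at every positive time.
\end{proof}

\section{Application to particular models}\label{sec:models}

We add a drift to the selection-mutation model of \cite[Section 3.1]{CCC}:
\begin{equation}\label{eq:model}
\partial_tu+\nabla\cdot(Fu)=(1-\eps)\beta u-m(\cdot,P(u))\,u+\eps\int\beta(y)\,\gamma(\cdot,y)\,du(y).
\end{equation}
Here $P(u):=u(\R^d)$ is the total population and $\eps\in[0,1]$ is the mutation probability. We assume that the fertility $\beta\ge0$ belongs to $W^{1,\infty}(\R^d)$, and that the mortality $m\geq0$ defines a locally Lipschitz map $p\mapsto m(\cdot,p)$ into $W^{1,\infty}(\R^d)$. We also assume that $y\mapsto\gamma(\cdot,y)$ takes values in the probability measures and is Lipschitz for $\|\cdot\|$. By \cite[Theorem 3.1]{CCC}, the right-hand side of \eqref{eq:model} is then Lipschitz, and bounded in total variation, on each $B_R$.

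We consider two growth laws outside the Lipschitz theory. The first is Gompertz growth with a density-dependent rate. Here $d=1$, $K>0$, $q$ is locally Lipschitz, and
\begin{equation}\label{eq:gompertz}
F(x,u)=q(P(u))\,x\log(K/x)\quad\text{for }0<x<K,\qquad F(x,u)=0\quad\text{otherwise}.
\end{equation}
The second is adaptation at constant speed towards an optimal trait, in any dimension:
\begin{equation}\label{eq:sticky}
F(x)=-x/|x|\quad\text{for }x\ne0,\qquad F(0)=0 .
\end{equation}
Individuals reach the optimum in finite time, so this drift creates Dirac masses out of integrable data.

\begin{thm}
Let $F$ be given by \eqref{eq:gompertz} or \eqref{eq:sticky}. For every nonnegative $u_0\in\M$, equation \eqref{eq:model} has a global nonnegative solution. It is unique among signed solutions and satisfies the stability estimate \eqref{eq:stab}. In the case \eqref{eq:sticky}, the estimate of Theorem {\rm\ref{thm:wp}(ii)} holds with $L_F=0$.
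\end{thm}

\begin{proof}
On each $B_R$, the field \eqref{eq:gompertz} is bounded, is Lipschitz in $u$ uniformly in $x$, and has in $x$ a multiple of the Osgood modulus $r\log(e+1/r)$. The field \eqref{eq:sticky} satisfies $\langle F(x)-F(y),x-y\rangle\le0$, and its characteristics are $t\mapsto(|x|-t)_+\,x/|x|$ for $x\ne0$, together with the constant curve $0$. So (A1)--(A4) hold in both cases. Theorem \ref{thm:wp} applies, and so does Lemma \ref{lem:pos}, because $m$ is bounded for bounded $P$. Testing with the cutoffs $\chi_k$ and letting $k\to\infty$ gives $\frac{d}{dt}P(u)\le\|\beta\|_\infty P(u)$. Since $P(u)=\|u\|_{\TV}$ for $u\geq0$, the solution is global.
\end{proof}

\end{document}
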